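\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\qc}{\check q}
\newcommand{\pc}{\check p}
\newcommand{\dc}{\check d}
\newcommand{\uc}{\check u}
\newcommand{\fc}{\check f}
\newcommand{\Dc}{\check D}
\newcommand{\Xc}{\check X}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\se}{\mathsf e}
\newcommand{\sec}{}
\newcommand{\sech}{\check{\mathsf e}}
\newcommand{\scc}{\mathsf c}
\newcommand{\sch}{\check{\mathsf c}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ket}[1]{|#1\rangle}

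\begin{document}

\title[A short proof of the toroidal duality]
{A short proof of the quantum toroidal $(\gl_m,\gl_n)$ duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum toroidal algebras of types $\gl_m$ and $\gl_n$ act on one Fock
space of $mn$ bosons. Feigin, Jimbo and Mukhin showed that their transfer
matrices commute once the parameters are matched. We give a short proof, in
which only the lowest integrals of motion are written down and all contours
are circles. It also shows that for generic parameters the two Bethe algebras
have simple spectrum and coincide on every weight space.
\end{abstract}

\maketitle

\section{Introduction}

Integrable systems built from different algebras sometimes act on the same
space and have the same eigenvectors.

\smallskip

The basic case is that of the $\gl_m$ and $\gl_n$ Gaudin models on
$S^*(\C^m\otimes\C^n)$. Their algebras of Hamiltonians coincide when the
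evaluation parameters of each model serve as the twist parameters of the
other \cite{MTV}. A version relating the XXX chain to the trigonometric Gaudin
model was proved recently in \cite{FRU}.

\smallskip

A second case comes from deformed $W$ algebras. They carry two mutually
commuting families, which deform the local and non-local integrals of quantum
KdV systems \cite{FKSW,FKSW1,KS}. In \cite{FJM1} these families were recognized
as transfer matrices of the quantum toroidal algebras $\E_1$ and $\E_n$, and a
duality for arbitrary $m,n$ was conjectured. Feigin, Jimbo and Mukhin
established it in \cite[Theorem 4.2]{FJM2}: on a Fock space of $mn$ bosons,
the integrals of motion of $\E_m$ commute with those of a second algebra
$\check\E_n$.

Their proof is a direct calculation. The commutator of two multiple integrals
is a sum of residues, and to cancel these one shifts contours among poles
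which appear and disappear along the way. The calculation is displayed for
the lowest integrals of the first kind. It has to be repeated for the higher
integrals and for those of the second kind. The type $D$ analog in \cite{JK}
is also proved by direct calculation.

\smallskip

Here we prove the whole theorem from three observations.

First, the lowest integrals of motion depend linearly on a theta function. A
suitable choice of this function removes one series of poles and opens the
cyclic chain of integration variables. We denote the resulting operators by
$X_s$ and $\Xc_t$.

Second, for large $|q|$ the variables of an open chain can be placed on widely
separated circles. Then $X_s\Xc_t$ turns into $\Xc_tX_s$ by interchanging two
neighboring circles at a time. Each interchange produces two residues, which
cancel.

Third, as $q\to1$ the $X_s$ become diagonal free fermion Hamiltonians, and so
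they have simple joint spectrum. This disposes of all the remaining integrals
of motion, of both kinds, with no further calculation. It also shows that the
two Bethe algebras coincide, see Theorem \ref{main}.

\smallskip

Several ingredients are borrowed. The reduction to the lowest integrals by
means of a simple spectrum was used for the pair $(\E_1,\E_n)$ in
\cite[Section 7]{FJM1}. The cancellation of two residues is the mechanism of
\cite{FKSW,KS,FJM2}. Lemmas \ref{cross} and \ref{res} are compact forms of
formulas in \cite[Appendix B]{FJM2}, and we derive them from the definitions.
Kernels of product form occur in \cite{FKSW1,KS} and, in the trigonometric
case, in \cite{FT}. The only results we quote are the boson-fermion
correspondence and Proposition \ref{known}, which describes the integrals of
motion of a single algebra.

\smallskip

Section \ref{sec:prel} recalls the Fock space and the currents. In Section
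\ref{sec:dual} we introduce $X_s$ and deduce the duality from two
propositions. Appendix \ref{app:cont} computes the contractions, and
Appendices \ref{app:spec} and \ref{app:comm} prove the two propositions.

\bigskip

\noindent{\it Notation.}\quad
As in \cite{FJM2}, we take $m,n\ge2$. For $q,d,\dc\in\C^\times$, with square
roots of $d,\dc$ chosen, put
\begin{gather*}
q_1=q^{-1}d,\quad q_2=q^2,\quad q_3=q^{-1}d^{-1},\quad
\qc_1=q^{-1}\dc,\quad \qc_3=q^{-1}\dc^{-1},\\
p=\qc_1^{\,n},\quad p^*=\qc_3^{-n},\quad \pc=q_1^m,\quad \pc^*=q_3^{-m}.
\end{gather*}
We write $[r]=(q^r-q^{-r})/(q-q^{-1})$ and
\[
(z_1,\dots,z_k;p)_\infty=\prod_{i=1}^k\prod_{l\ge0}(1-p^lz_i),\qquad
\Theta_p(z)=(z,p/z,p;p)_\infty .
\]
The symbol $\theta(P)$ is $1$ or $0$ according as $P$ holds or fails.
Kronecker symbols in the first and second lattice index are taken modulo $m$
and $n$, respectively. For $0\le i<m$ we denote by $i'$ the residue of $i-1$
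in $\{0,\dots,m-1\}$. For $0\le j<n$ we define $j'\in\{0,\dots,n-1\}$ in the
same way.

\section{Preliminaries}\label{sec:prel}

\subsection{Total Fock space}
Consider bosons $a_r^{i,j}$, where $r\ne0$, $i\in\Z/m\Z$, $j\in\Z/n\Z$, whose
only nonzero commutators are $[a^{i,j}_r,a^{i,j}_{-r}]=[r]^2/r$. They act on
\[
\mathbb F_{m,n}=\C[a^{i,j}_{-r}\mid r>0]\otimes
\bigoplus_{\fm\in\Z^{mn}}\C\ket\fm .
\]
The operator $\partial_{i,j}$ multiplies $\ket\fm$ by $\fm_{i,j}$. The mutually
inverse operators $e^{\pm\e_{i,j}}$ change $\fm_{i,j}$ by $\pm1$, with signs
chosen so that they anticommute for different pairs $(i,j)$. Set
\[
\se_i=\sum_{j=0}^{n-1}\partial_{i,j},\qquad
\sech_j=-\sum_{i=0}^{m-1}\partial_{i,j},\qquad
\deg a_{-r}^{i,j}=r,\qquad \deg\ket\fm=\frac12\sum_{i,j}\fm_{i,j}^2 .
\]
A {\it weight space} is a joint eigenspace of $\deg$ and of all
$\se_i,\sech_j$. Weight spaces are finite-dimensional.

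Normal ordering moves the $a_r^{i,j}$ with $r>0$ and the $\partial_{i,j}$ to
the right, and does not permute the $e^{\pm\e_{i,j}}$. Matrix elements of a
normally ordered product of vertex operators are Laurent polynomials. An
ordinary product is the normally ordered one times the pairwise contractions,
and we regard it as a meromorphic function of the arguments.

\subsection{Dressed currents}
The level $n$ action of $\E_m=\E_m(q_1,q_2,q_3)$ on $\mathbb F_{m,n}$ depends
on $u_0,\dots,u_{n-1}\in\C^\times$, see \cite{Sa} and
\cite[Subsections 3.2, 4.1]{FJM2}. We need only the dressed currents
\[
\bF_i(x)=\sum_{j=0}^{n-1}u_j^{\delta_{i,0}}\,\bF^{i,j}(x),\qquad
\bF^{i,j}(x)=\no{e^{\bB^{i,j}(x)}}\,V^{i,j}(x)\qquad(0\le i<m).
\]
The index $i=m$ is identified with $i=0$. Here
$\bB^{i,j}(x)=\sum_{r\ne0}\bB_r^{i,j}x^{-r}$, and for $r>0$
\begin{align}
\bB^{i,j}_{-r}&=\frac{\qc_1^{-jr}}{[r]}
\bigl(a^{i,j}_{-r}-q_1^ra^{i-1,j}_{-r}\bigr),\label{Bminus}\\
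\bB^{i,j}_{r}&=\frac{1}{[r]}\sum_{t\ge j}
\bigl(q_2^r\,\theta(t=j)+1-q_2^r\bigr)\,\qc_1^{\,tr}
\bigl(q_3^ra^{i-1,t}_r-a_r^{i,t}\bigr).\label{Bplus}
\end{align}
The last series converges for $|p|<1$. The zero mode part is
\begin{align}
V^{i,j}(x)&=q^jx\;e^{-\e_{i',j}}e^{\e_{i,j}}\;
Y_{i,j}(x)\,Y_{i',j}(dx)^{-1},\label{V}\\
Y_{i,j}(x)&=(q^jd^ix)^{\partial_{i,j}}\,d^{-(i+1/2)\se_i}\,
q^{-\sum_{0\le t<j}\partial_{i,t}} .\notag
\end{align}
These are the formulas of \cite{FJM2}, with the geometric series expanded and
the cases $i=0$, $i\ne0$ written together. The current $\bF_i$ raises $\se_i$
by one, lowers $\se_{i-1}$ by one, and commutes with all $\sech_j$.

The level $m$ action of $\check\E_n=\E_n(\qc_1,q_2,\qc_3)$ depends on
$\uc_0,\dots,\uc_{m-1}\in\C^\times$. Its currents
$\check\bF_l=\sum_k\uc_k^{\delta_{l,0}}\check\bF^{k,l}$ are obtained by the
substitution
\[
m\leftrightarrow n,\quad d\leftrightarrow\dc,\quad u\leftrightarrow\uc,\quad
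a_r^{i,j}\mapsto-a_r^{j,i},\quad \partial_{i,j}\mapsto-\partial_{j,i},\quad
e^{\pm\e_{i,j}}\mapsto e^{\mp\e_{j,i}},
\]
which sends $\bF^{i,j}$ to $\check\bF^{j,i}$ and interchanges $\se$ and
$\sech$. We call it {\it transposition}, and a check will always mark the
transposed object. Transposition is induced by an isomorphism
$\mathbb F_{n,m}\simeq\mathbb F_{m,n}$, so every statement below has a valid
transposed form.

\section{$(\E_m,\check\E_n)$ duality}\label{sec:dual}

\subsection{Integrals of motion}
The transfer matrices of $\E_m$ are the traces of the universal $R$ matrices
$\mathcal R_{12}$ and $\mathcal R_{21}^{-1}$ over Fock modules of color
$\mu\in\Z/m\Z$, twisted by parameters $\bar p=q^np$ and
$\bar p_1,\dots,\bar p_{m-1}$. Their suitably normalized Taylor coefficients
$\bG_{\mu,M}$ and $\bG^*_{\mu,M}$, $M\ge1$, are the integrals of motion of the
first and second kind. The algebra $\check\E_n$ gives $\check\bG_{\nu,N}$ and
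$\check\bG^*_{\nu,N}$, $\nu\in\Z/n\Z$. From now on the twists are matched by
\begin{equation}\label{match}
\bar p_i=\uc_i/\uc_{i-1}\quad(1\le i<m),\qquad
\bar{\pc}_l=u_l/u_{l-1}\quad(1\le l<n).
\end{equation}

Let $\bar\alpha_i,\bar\Lambda_i$ ($1\le i<m$) be the simple roots and
fundamental weights of $\mathfrak{sl}_m$, and $\bar Q$ its root lattice. Put
$\bar\alpha_m=-\sum_{i<m}\bar\alpha_i$, $\bar\Lambda_0=0$ and
$p_i=\bar p_iq^{\se_i-\se_{i-1}}$. For variables $x_1,\dots,x_m$, with indices
taken modulo $m$, set $w_i=x_{i+1}/x_i$ and
\begin{align*}
\vartheta_\mu(x)&=\sum_{\beta\in\bar Q+\bar\Lambda_\mu}p^{(\beta,\beta)/2}
\prod_{i=1}^{m-1}p_i^{-(\beta,\bar\Lambda_i)}
\prod_{i=1}^mx_i^{(\beta,\bar\alpha_i)},\\
\Delta(x)&=\Theta_p(q_1w_m)\prod_{i=1}^{m-1}\Theta_p(q_3^{-1}w_i).
\end{align*}
For $|q_1|,|q_3|<1$ define an integral over the unit torus,
\begin{equation}\label{G}
\bG[\vartheta]=\int\bF_1(x_1)\cdots\bF_m(x_m)\,
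\frac{\vartheta(x)}{\Delta(x)}\,
\prod_{i=1}^m\frac{dx_i}{2\pi\sqrt{-1}\,x_i}.
\end{equation}

\begin{prop}[\cite{FT,FJM1}; for general $m$ see
{\cite[Subsection 4.2]{FJM2}}]\label{known}
\leavevmode

{\rm(i)} All the operators $\bG_{\mu,M}$, $\bG^*_{\mu,M}$ preserve the weight
spaces and commute with one another.

{\rm(ii)} For $|q_1|,|q_3|<1$ we have $\bG_{\mu,1}=\bG[\vartheta_\mu]$. \qed
\end{prop}

The commutativity in (i) is the usual consequence of the Yang--Baxter equation.
As in these references, the integrals of motion are defined for general
parameters by analytic continuation. Their matrix elements are meromorphic in
the region $|p|<1$ for the first kind, and $|p^*|<1$ for the second.

\subsection{Operators $X_s$}
Fix a weight space $\W$, on which $\se_i=\omega_i$ and
$\sech_j=\check\omega_j$. Put $c_i=\uc_iq^{\omega_i}$ for $i\in\Z/m\Z$. By
\eqref{match} we have $p_i=c_i/c_{i-1}$ on $\W$, and we use this to define
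$p_m$ as well. For $s\in\Z/m\Z$ set
\[
\vartheta^{[s]}(x)=\prod_{i=1}^m\Theta_p(q_1w_i\,c_i/c_s),\qquad
h_s(x)=\frac{\vartheta^{[s]}(x)}{\Delta(x)},\qquad
X_s=\bG[\vartheta^{[s]}]\big|_\W .
\]
Transposition gives $\check h_t$ and $\Xc_t$ for $t\in\Z/n\Z$.

\begin{lem}\label{span}
The operator $X_s$ is a linear combination of the $\bG_{\mu,1}|_\W$. For
$1\le i\le m$,
\begin{equation}\label{quasi}
h_s(x_1,\dots,px_i,\dots,x_m)=p_i\,q_2^{\delta_{i,m}-\delta_{i,1}}\,h_s(x).
\end{equation}
\end{lem}

\begin{proof}
We use $\Theta_p(pz)=-z^{-1}\Theta_p(z)$. The functions $\vartheta^{[s]}$ and
$\vartheta_\mu$ are holomorphic on $(\C^\times)^m$ and homogeneous of degree
zero. Under $x_i\mapsto px_i$ each of them is multiplied by
$p^{-1}p_iw_i/w_{i-1}$. The monomials of degree zero are
$\prod_ix_i^{(\beta,\bar\alpha_i)}$ with $\beta$ in the weight lattice, and the
transformation law determines the Laurent coefficients on a coset of $\bar Q$
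from any one of them. Hence the $\vartheta_\mu$ span the space of all such
functions. Finally, $\Delta$ is multiplied by
$p^{-1}q_2^{\delta_{i,1}-\delta_{i,m}}w_i/w_{i-1}$, which gives \eqref{quasi}.
\end{proof}

The reason for this choice of kernel is its factor $\Theta_p(q_1w_s)$, which
removes the upper bound on $|w_s|$ in the next lemma.

\begin{lem}\label{domain}
Each term $\bF^{1,j_1}(x_1)\cdots\bF^{m,j_m}(x_m)h_s(x)$ of the integrand of
$X_s$ is holomorphic in the domain
\begin{equation}\label{dom}
|w_i|>|q_3|\quad\text{for all }i,\qquad
|w_i|<|q_1|^{-1}\quad\text{for }i\ne s .
\end{equation}
For $|p|<1$, $|q_3|<1<|q_2|$, the operator $X_s$ is the integral over any
torus $\{|x_i|=r_i\}$ contained in this domain.
\end{lem}

The proof is in Appendix \ref{app:cont}.

\subsection{Duality}
The operators $X_s$ have the following two properties.

\begin{prop}\label{simple}
For generic parameters, some linear combination of the $X_s$ has $\dim\W$
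distinct eigenvalues.
\end{prop}

\begin{prop}\label{commute}
For all $s$ and $t$ we have $[X_s,\Xc_t]=0$.
\end{prop}

They are proved in Appendices \ref{app:spec} and \ref{app:comm}. The first
assertion of the next theorem is \cite[Theorem 4.2]{FJM2}.

\begin{thm}\label{main}
Let the parameters be generic, with $|p|,|p^*|,|\pc|,|\pc^*|<1$, and let the
twists satisfy \eqref{match}. Then for all $\mu,\nu$ and all $M,N\ge1$,
\[
[\bG_{\mu,M},\check\bG_{\nu,N}]=[\bG^*_{\mu,M},\check\bG_{\nu,N}]
=[\bG_{\mu,M},\check\bG^*_{\nu,N}]=[\bG^*_{\mu,M},\check\bG^*_{\nu,N}]=0 .
\]
Moreover, on every weight space the integrals of motion of $\E_m$ and those of
$\check\E_n$ generate the same algebra, and this algebra has simple spectrum.
\end{thm}

\begin{proof}
Fix $\W$. By Proposition \ref{simple} and its transpose, there are linear
combinations $X$ of the $X_s$ and $\Xc$ of the $\Xc_t$, each with distinct
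eigenvalues. They commute by Proposition \ref{commute}, so they have a common
eigenbasis.

By Lemma \ref{span} and Proposition \ref{known}(i), all $\bG_{\mu,M}$ and
$\bG^*_{\mu,M}$ commute with $X$. Therefore they are diagonal in this basis.
Likewise all $\check\bG_{\nu,N}$ and $\check\bG^*_{\nu,N}$ commute with $\Xc$
and are diagonal. This proves the commutativity. Each of the two unital
algebras contains an operator with distinct eigenvalues, so each is the algebra
of all diagonal operators.
\end{proof}

Since the commutators are meromorphic in the parameters, they vanish wherever
the operators are defined.

\appendix

\section{Contractions}\label{app:cont}

\subsection{Contractions for $\E_m$}

\begin{lem}\label{self}
Let $0\le j_1,\dots,j_m<n$ and $j_{m+1}=j_1$. Then
\[
\frac{\bF^{1,j_1}(x_1)\cdots\bF^{m,j_m}(x_m)}{\Delta(x)}
=\frac{C(x)\ \no{\bF^{1,j_1}(x_1)\cdots\bF^{m,j_m}(x_m)}}
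{\prod_{i=1}^m\bigl(p,\ p^{\theta(j_i>j_{i+1})}q_1w_i,\
p^{\theta(j_i<j_{i+1})}q_3/w_i;\,p\bigr)_\infty},
\]
where $C(x)$ is, up to sign, a monomial in the $x_i$, $q$ and $d^{1/2}$. If all
$j_i$ are equal, then $C$ has total degree $-m$ in the $x_i$.
\end{lem}

\begin{proof}
For $k\not\equiv i$, formulas \eqref{Bminus} and \eqref{Bplus} give
\[
[\bB^{i,j}_r,\bB^{k,l}_{-r}]
=\frac1r\bigl(q_1^r\delta_{k,i+1}+q_3^r\delta_{k,i-1}\bigr)
\frac{p^{r\theta(j>l)}-q_2^rp^{r\theta(j\ge l)}}{1-p^r}.
\]
Hence the oscillators contribute
\[
\frac{(p^{\theta(j_1\ge j_m)}/q_1w_m;p)_\infty}
{(p^{\theta(j_1>j_m)}q_3/w_m;p)_\infty}\
\prod_{i=1}^{m-1}
\frac{(p^{\theta(j_i\ge j_{i+1})}w_i/q_3;p)_\infty}
{(p^{\theta(j_i>j_{i+1})}q_1w_i;p)_\infty}.
\]
Divide by $\Delta$, using
$\Theta_p(z)=(-z)^\varepsilon(p^\varepsilon z,p^{1-\varepsilon}/z,p;p)_\infty$
for $\varepsilon=0,1$. The numerators cancel and the stated denominator
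remains, up to a monomial of degree zero. The zero modes \eqref{V} contribute a
monomial. If all $j_i$ are equal, it has degree $-1$ for each of the $m$ pairs
$(i,i+1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{domain}]
The factor $\Theta_p(q_1w_s)$ of $\vartheta^{[s]}$ cancels the product
containing $q_1w_s$ in the denominator of Lemma \ref{self}. The other products
do not vanish in \eqref{dom}. This domain is convex in the coordinates
$\log|x_i|$, so all tori in it give the same integral. It is nonempty on the
connected set of parameters $|p|<1$, $|q_3|<1<|q_2|$, and it contains the unit
torus when $|q_1|,|q_3|<1$. So the integral is the analytic continuation of
\eqref{G}.
\end{proof}

\subsection{Contractions between $\E_m$ and $\check\E_n$}
We modify the currents of index $0$ by factors which equal $1$ on $\W$, and
absorb $u_j,\uc_k$ into them:
\[
f^{i,j}(x)=\bF^{i,j}(x)
\bigl(u_jq^{\sech_j-\check\omega_j}\bigr)^{\delta_{i,0}},\qquad
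\fc^{k,l}(y)=\check\bF^{k,l}(y)
\bigl(\uc_kq^{\se_k-\omega_k}\bigr)^{\delta_{l,0}} .
\]
Put $f_i=\sum_jf^{i,j}$ and $\fc_l=\sum_k\fc^{k,l}$. Replacing
$\bF_i,\check\bF_l$ by $f_i,\fc_l$ does not change $X_s$ or $\Xc_t$.

\begin{lem}\label{cross}
Let $0\le i,k<m$ and $0\le j,l<n$. Put $\sigma=\delta_{k,i-1}$,
$\tau=\delta_{j,l-1}$, $D=\delta_{k,i}-\sigma$ and $\Dc=\delta_{j,l}-\tau$.
Then the contraction of $f^{i,j}(x)\fc^{k,l}(y)$ is
\begin{equation}\label{contr}
q^{D\delta_{l,0}+\Dc\delta_{i,0}}\,
\bigl(q^{j+1-\tau}d^{\,k+\sigma}x-q^{k+1-\sigma}\dc^{\,j+\tau}y\bigr)^{-D\Dc},
\end{equation}
expanded in $y/x$. As rational functions,
$f^{i,j}(x)\fc^{k,l}(y)=\fc^{k,l}(y)f^{i,j}(x)$.
\end{lem}

\begin{proof}
We have
$\check\bB^{k,l}_{-r}=q_1^{-kr}(\qc_1^{\,r}a_{-r}^{k,l-1}-a_{-r}^{k,l})/[r]$.
In its commutator with \eqref{Bplus} the sum over $t$ telescopes, and
\[
[\bB^{i,j}_r,\check\bB^{k,l}_{-r}]
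=\frac1r\,(q_1^{-k}\qc_1^{\,j})^r\,(\delta_{k,i}-q_3^r\sigma)
(\delta_{j,l}-\qc_3^{-r}\tau).
\]
So the oscillators contribute
$(1-q_3^\sigma\qc_3^{-\tau}q_1^{-k}\qc_1^{\,j}\,y/x)^{-D\Dc}$.

The operator $e^{\e_{k,l'}}e^{-\e_{k,l}}$ commutes with all $\se_i$. It shifts
$\partial_{k,j}$ by $-\Dc$, the sum $\sum_{t<j}\partial_{k,t}$ by
$\delta_{j,l}-\delta_{l,0}$, and $\sech_j$ by $\Dc$. So the zero modes
contribute
\[
(q^jd^{\,k+\sigma}x)^{-D\Dc}\,
q^{-D(\delta_{j,l}-\delta_{l,0})+\Dc\delta_{i,0}} .
\]
Since $\delta_{j,l}=\Dc(1-\tau)$, the product of the two contributions is
\eqref{contr}.

Transposition gives the contraction in the opposite order, which is
\eqref{contr} times $(-1)^{D\Dc}$. The two normally ordered products differ by
the same sign. Indeed, the lattice operators of the two currents have one site
in common if $D\Dc\ne0$, and none otherwise.
\end{proof}

\section{Proof of Proposition \ref{simple}}\label{app:spec}

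The discriminant of $\sum_s\gamma_sX_s$ is meromorphic in the parameters, so it
suffices to find one point where it does not vanish. Fix $\qc_1$ with
$|\qc_1|<1$, and generic $u_j,\uc_i,d$ with $|d|>1$. We let $q$ tend to $1$
through real values $q>1$, and work in the monomial basis of $\W$.

By Lemma \ref{domain}, we may integrate over the torus on which
$|dw_i|=1$ for $i\ne s$. We use $x_s$ and $\zeta_i=dw_i$, $i\ne s$, as
coordinates on it. In Lemma \ref{self}, the only factors of the denominator
whose zeros approach this torus are $1-q^{-1}\zeta_i$ and
$1-q^{-1}\zeta_i^{-1}$. Both are present if $j_i=j_{i+1}$, and only one
otherwise. On the unit circle,
\[
\frac{1-q^{-2}}{(1-q^{-1}\zeta)(1-q^{-1}\zeta^{-1})}
=\sum_{k\in\Z}q^{-|k|}\zeta^k\longrightarrow\sum_{k\in\Z}\zeta^k,\qquad
\frac{1-q^{-2}}{1-q^{-1}\zeta^{\pm1}}\longrightarrow0 ,
\]
with bounded Fourier coefficients. The rest of the integrand converges
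uniformly in a neighborhood of the torus. Hence, in the limit of
$(1-q^{-2})^{m-1}X_s$, only the terms with $j_1=\dots=j_m=j$ survive, and they
are evaluated at $dx_{i+1}=x_i$ for $i\ne s$. At this point $dx_{s+1}=d^mx_s$.

At $q=1$ we have
$\bB^{i,j}(x)=\phi_{i,j}(\dc^{-j}x)-\phi_{i-1,j}(d\,\dc^{-j}x)$, where
\[
\phi_{i,j}(z)=\sum_{r>0}\frac1r\bigl(a^{i,j}_{-r}z^r-a^{i,j}_rz^{-r}\bigr).
\]
So the sum of the $\bB^{i,j}(x_i)$ telescopes. The same is true of the product
of the $Y$'s in \eqref{V}, and the lattice operators multiply to $\pm1$. With
$\eta=d^m$ we obtain
\begin{gather*}
\lim_{q\to1}\,(1-q^{-2})^{m-1}X_s=\sum_{j=0}^{n-1}\kappa_{s,j}\,u_j\,H_{s,j},\\
H_{s,j}=\oint\no{e^{\phi_{s,j}(z)-\phi_{s,j}(\eta z)}}\,
\eta^{-\partial_{s,j}}\frac{dz}{2\pi\sqrt{-1}\,z}.
\end{gather*}
The scalar $\kappa_{s,j}$ does not depend on $z$, because $C(x)\prod_ix_i$ has
degree zero. It does not depend on $u_0,\dots,u_{n-1}$ either. It is nonzero,
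since $\vartheta^{[s]}$ takes the value
$\Theta_p(\eta)\prod_{i\ne s}\Theta_p(\uc_i/\uc_s)\ne0$.

The operator $H_{s,j}$ involves only the boson at the site $(s,j)$, whose
indices we now drop. Recall the boson-fermion correspondence
\cite[Lectures 5, 6]{KR}. The fields
\[
\psi(z)=e^\e z^\partial\,\no{e^{\phi(z)}}=\sum_k\psi_kz^k,\qquad
\psi^*(z)=e^{-\e}z^{-\partial}\,\no{e^{-\phi(z)}}=\sum_k\psi^*_kz^{-k-1}
\]
are free fermions. Let $s_\lambda$ be the Schur function with power sums
$a_{-r}$. Then $\psi_k\psi_k^*$ acts on $s_\lambda\otimes\ket\ell$ by
$\theta\bigl(k\in\{\lambda_a+\ell-a\mid a\ge1\}\bigr)$.

For $|\eta|<1$, the operator $H$ is the constant term of
$(1-\eta)z\,\psi(z)\psi^*(\eta z)$. So it acts on $s_\lambda\otimes\ket\ell$ by
\[
E_{\lambda,\ell}(\eta)=(1-\eta)\sum_{a\ge1}\eta^{\,a-1-\lambda_a-\ell}.
\]
This expression and the matrix elements of $H$ are Laurent polynomials in
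$\eta$, so the result holds for all $\eta$. The polynomial $E_{\lambda,\ell}$
determines the set $\{\lambda_a+\ell-a\}$, and hence $\lambda$ and $\ell$.

The space $\W$ has a basis of products of such vectors over all the sites. In
this basis the limit of $(1-q^{-2})^{m-1}X_s$ is diagonal, with eigenvalues
\[
\sum_{j=0}^{n-1}\kappa_{s,j}\,u_j\,E_{\lambda^{s,j},\,\ell^{s,j}}(d^m).
\]
Two different basis vectors differ at some site $(s,j)$. For generic $d$ and
$u_0,\dots,u_{n-1}$, their eigenvalues for this $s$ are different. Thus a
generic linear combination of the limits has distinct eigenvalues, and the same
holds for $\sum_s\gamma_sX_s$ when $q$ is close to $1$. \qed

\section{Commutativity of $X_s$ and $\Xc_t$}\label{app:comm}

In this appendix $|q_1|,|\qc_1|<1$.

\subsection{Residues}
Fix $0\le i<m$ and $0\le l<n$. By Lemma \ref{cross}, exactly two terms of
$f_i(x)\fc_l(y)$ have a pole in $x\in\C^\times$. The term
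$f^{i,l}(x)\fc^{i,l}(y)$ has a simple pole at $x=\xi_1(y)$, and the term
$f^{i,l'}(x)\fc^{i',l}(y)$ has one at $x=\xi_2(y)$, where
\[
\xi_1(y)=q_1^{-i}\qc_1^{\,l}\,y,\qquad
\xi_2(y)=q_1^{-i'-1}\qc_1^{\,l'+1}\,y .
\]
Let $R_1(y)$ and $R_2(y)$ be the residues of these terms with respect to
$dx/x$. Put $\hat y=\pc^{\,\delta_{i,0}}y$, so that
$\xi_2(\hat y)=p^{\delta_{l,0}}\xi_1(y)$. We also use the operators
\[
\scc_k=\uc_kq^{2\se_k-\omega_k}\quad(k\in\Z/m\Z),\qquad
\sch_j=u_jq^{2\sech_j-\check\omega_j}\quad(j\in\Z/n\Z).
\]

\begin{lem}\label{res}
We have
\[
R_1(y)=-R_2(\hat y)\,
\bigl(q_2\scc_i/\scc_{i-1}\bigr)^{\delta_{l,0}}
\bigl(q_2\sch_l/\sch_{l-1}\bigr)^{\delta_{i,0}} .
\]
\end{lem}

\begin{proof}
We write both kinds of currents as ratios of one field $\Psi_{k,j}$ on the
lattice $\Z^2$. The two residues then correspond to the two paths between
opposite corners of a square.

For $r>0$ and $(k,j)\in\Z^2$ put
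$\tilde a^{k,j}_{\pm r}=(q_1^k\qc_1^{\,j})^{\pm r}a^{k,j}_{\pm r}/[r]$. Let $S$
and $T$ raise the first and the second index of $\tilde a$ by one. Then
\eqref{Bminus} and \eqref{Bplus} read
\[
\bB^{k,j}_{-r}=q_1^{kr}(1-S^{-1})\,\tilde a^{k,j}_{-r},\qquad
\bB^{k,j}_{r}=q_1^{-kr}(q_2^{-r}S^{-1}-1)\frac{1-q_2^rT}{1-T}\,
\tilde a^{k,j}_r .
\]
Therefore $\bB^{k,j}(x)=\varphi_{k,j}(q_1^kx)-\varphi_{k-1,j}(q_1^kx)$, where
\[
\varphi_{k,j}(z)=\sum_{r>0}\Bigl(\tilde a^{k,j}_{-r}\,z^r
-q_2^{-r}\frac{(1-q_2^rS)(1-q_2^rT)}{(1-S)(1-T)}\,
\tilde a_r^{k,j}\,z^{-r}\Bigr).
\]
Note that $\varphi_{k-m,j}(z)=\varphi_{k,j}(\pc z)$ and
$\varphi_{k,j-n}(z)=\varphi_{k,j}(pz)$.

Under normal ordering the oscillators and the $\partial$'s may be treated as
commuting symbols. For $0\le k<m$ and $0\le j<n$ set
\[
\Psi_{k,j}(z)=e^{\varphi_{k,j}(z)}\,(q^{k+j}z)^{\partial_{k,j}}\,
d^{-(k+1/2)\se_k}\,\dc^{\,(j+1/2)\sech_j}\,
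q^{-\sum_{0\le t<j}\partial_{k,t}-\sum_{0\le s<k}\partial_{s,j}},
\]
and extend this to $\Z^2$ by the two compatible rules
\begin{equation}\label{ext}
\Psi_{k-m,j}(z)=\Psi_{k,j}(\pc z)\,\sch_j^{-1},\qquad
\Psi_{k,j-n}(z)=\Psi_{k,j}(pz)\,\scc_k .
\end{equation}
For $0\le k<m$ and $0\le j<n$, the zero mode part of
$\Psi_{k,j}(q_1^kx)/\Psi_{k',j}(q_1^{k'+1}x)$ is
$Y_{k,j}(x)Y_{k',j}(dx)^{-1}q^{-\delta_{k,0}\sech_j}$. Together with \eqref{V}
and \eqref{ext}, this gives the first of the formulas
\begin{align*}
f^{k,j}(x)&=q^jx\;e^{-\e_{k',j}}e^{\e_{k,j}}\;
\no{\frac{\Psi_{k,j}}{\Psi_{k-1,j}}(q_1^kx)},\\
\fc^{k,j}(y)&=q^ky\;e^{\e_{k,j'}}e^{-\e_{k,j}}\;
\no{\frac{\Psi_{k,j-1}}{\Psi_{k,j}}(\qc_1^{\,j}y)}.
\end{align*}
The second follows, because transposition sends $\Psi_{k,j}$ to
$\Psi_{j,k}^{-1}$.

Put $\delta=\delta_{i,0}+\delta_{l,0}$. By \eqref{contr}, the contractions of
our two terms are
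\[
\frac{q^{\delta}}{q^{i+l+1}(q_1^ix-\qc_1^{\,l}y)}\qquad\text{and}\qquad
\frac{q^{-\delta}}{q^{i'+l'+1}(q_1^{i'+1}x-\qc_1^{\,l'+1}y)} .
\]
Their lattice operators multiply to $-L$ and $L$, respectively, where
$L=e^{-\e_{i',l}}e^{\e_{i,l'}}$. With $z=\qc_1^{\,l}y$ we get
\begin{align*}
R_1(y)&=-q^{\delta-1}q_1^{-i}y\;L\;
\no{\frac{\Psi_{i,l}}{\Psi_{i-1,l}}(z)\,\frac{\Psi_{i,l-1}}{\Psi_{i,l}}(z)},\\
R_2(\hat y)&=q^{-\delta-1}q_1^{-i}y\;L\;
\no{\frac{\Psi_{i,l'}}{\Psi_{i-1,l'}}(p^{\delta_{l,0}}z)\,
\frac{\Psi_{i',l-1}}{\Psi_{i',l}}(\pc^{\,\delta_{i,0}}z)}.
\end{align*}
By \eqref{ext}, the last normally ordered product equals
\[
\no{\frac{\Psi_{i,l-1}}{\Psi_{i-1,l-1}}(z)\,
\frac{\Psi_{i-1,l-1}}{\Psi_{i-1,l}}(z)}\;
(\scc_{i-1}/\scc_i)^{\delta_{l,0}}\,(\sch_{l-1}/\sch_l)^{\delta_{i,0}} .
\]
In both residues the $\Psi$'s reduce to $\Psi_{i,l-1}(z)/\Psi_{i-1,l}(z)$, and
the lemma follows.
\end{proof}

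For $v\in\W$ and $v^*\in\W^*$, consider the meromorphic function
\[
I(x,y)=\bigl\langle v^*,\,f_1(x_1)\cdots f_m(x_m)\,
\fc_1(y_1)\cdots\fc_n(y_n)\,v\bigr\rangle\;h_s(x)\,\check h_t(y).
\]
Fix $1\le i\le m$ and $1\le l\le n$; in $\xi_a$, $R_a$ and $\hat y$ we read $m$
and $n$ as $0$. Let $J_1(y_l)$ and $J_2(y_l)$ be the contributions to the
residues of $I\,dx_i/x_i$ from the two singular terms of
$f_i(x_i)\fc_l(y_l)$. The other variables are suppressed from the notation.

\begin{lem}\label{cancel}
We have $J_2(\hat y_l)=-J_1(y_l)$.
\end{lem}

\begin{proof}
By Lemma \ref{cross}, the currents in $I$ can be rearranged as
\[
f_1\cdots f_{i-1}\,\fc_1\cdots\fc_{l-1}\;\bigl(f_i\,\fc_l\bigr)\;
f_{i+1}\cdots f_m\,\fc_{l+1}\cdots\fc_n .
\]
Taking a residue replaces the middle pair by $R_1$ or $R_2$. The currents to
the right of this pair shift $\se_i-\se_{i-1}$ by
$-1+\delta_{i,m}-\delta_{i,1}$. Hence, at the position of the pair, the
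operator $q_2\scc_i/\scc_{i-1}$ acts by the scalar
$p_iq_2^{\delta_{i,m}-\delta_{i,1}}$. By \eqref{quasi}, this is the factor
acquired by $h_s$ under $x_i\mapsto px_i$. In the same way,
$q_2\sch_l/\sch_{l-1}$ acts by the factor acquired by $\check h_t$ under
$y_l\mapsto\pc y_l$.

Passing from the point $(\xi_1(y_l),y_l)$ to the point
$(\xi_2(\hat y_l),\hat y_l)$ multiplies $x_i$ by $p^{\delta_{l,0}}$ and $y_l$
by $\pc^{\,\delta_{i,0}}$. So $h_s\check h_t$ acquires exactly the factor which
appears in Lemma \ref{res}.
\end{proof}

\subsection{Proof of Proposition \ref{commute}}
Put $\rho=|p\pc|^{-1}>1$ and $K=m+n$. By analytic continuation, it is enough to
treat the open set of parameters
\[
|q_1|,|\qc_1|<1,\qquad |q_3|,|\qc_3|<\rho^{-2K}.
\]
This set is nonempty: fix $q_1,\qc_1$ and take $|q|$ large.

By a {\it shuffle} we mean an ordering of the $K$ variables which contains
$x_{s+1},\dots,x_{s+m}$ and $y_{t+1},\dots,y_{t+n}$ as subsequences. To a
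shuffle we attach the region where all the moduli lie in $[\rho^{-K},\rho^K]$
and each is at least $\rho$ times the next one. In this region $x$ satisfies
\eqref{dom} and $y$ satisfies its transpose. The poles which involve both $x$
and $y$ are $x_i=\xi_a(y_l)$, and on them
\begin{equation}\label{band}
\rho^{-1}<|p|\le|x_i/y_l|\le|\pc|^{-1}<\rho .
\end{equation}
So $I$ is holomorphic in the region. Its integral over a torus there, with
respect to the invariant measure, depends only on the shuffle.

If all the $x$'s come first, the expansions of the contractions \eqref{contr}
in $y_l/x_i$ converge, and by Lemma \ref{domain} the integral is
$\langle v^*,X_s\Xc_tv\rangle$. If all the $y$'s come first, Lemma \ref{cross}
shows in the same way that it is $\langle v^*,\Xc_tX_sv\rangle$. It remains to
show that the integral does not change when two neighbors $x_i,y_l$ in a
shuffle are interchanged.

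Put the variables which precede this pair on circles of radii
$\rho^2,\rho^3,\dots$, and those which follow it on circles of radii
$\rho^{-2},\rho^{-3},\dots$, in the order required by the shuffle. As long as
$|x_i|$ and $|y_l|$ stay in $[\rho^{-1},\rho]$, the only poles of $I$ are those
of $f_i(x_i)\fc_l(y_l)$. The two shuffles are realized by $|y_l|=1$ and
$|x_i|=\rho^{\pm1}$. By \eqref{band}, the difference of the two integrals is
the integral over the other variables of
\[
\oint_{|y_l|=1}\bigl(J_1(y_l)+J_2(y_l)\bigr)\,
\frac{dy_l}{2\pi\sqrt{-1}\,y_l}.
\]
For $|\pc|\le|y_l|\le1$, both $|y_l|$ and $|\xi_2(y_l)|$ lie in
$[\rho^{-1},\rho]$, again by \eqref{band}. Hence $J_2$ is holomorphic in this
annulus, and we may replace $J_2(y_l)$ by $J_2(\hat y_l)$ in the integral. The
integrand then vanishes by Lemma \ref{cancel}. \qed

\end{document}
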